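\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\one}{\mathbf{1}}

\title{Metrical Task Systems: How to Compete with a Prophet Using One Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{metrical task system}, an online algorithm moves among the $n$ states of a metric space to serve a sequence of tasks, paying for both movement and service. A competitive ratio of $O(\log n)$ was long conjectured to be achievable on every metric. Bubeck, Coester, and Rabani refuted this conjecture, and the optimal ratio for adversarial tasks is $\Theta(\log^2 n)$.

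We prove that the conjectured bound holds whenever the tasks are independent. Their distributions may be arbitrary and may change from step to step. Given a single sample from each distribution, our polynomial-time algorithm pays $O(\log n)$ times the expected offline optimum, with no additive term. We then obtain the same ratio, without any samples, for adversarial tasks that arrive in random order. Both bounds are tight. To our knowledge, nothing better than $O(\log^2 n)$ was known for general metrics, even for i.i.d.\ tasks from a known distribution.

An optimal path for the sample can overfit by an unbounded factor. We repair it, one distance scale at a time, until its large moves occur only at times that an online observer could recognize. A chaining argument shows that the repaired path also serves fresh tasks cheaply.
\end{abstract}

\section{Introduction}

Mira operates a computing cluster that can run in any of $n$ configurations. Every hour a workload arrives, and the cost of processing it depends on the current configuration. She may reconfigure the cluster after seeing the workload, but that too has a cost, and whether it pays off depends on workloads she has not yet seen. Her situation is modeled by the \emph{metrical task system} (MTS) problem of Borodin, Linial, and Saks~\citep{BLS}. The configurations are the \emph{states} of a metric space, and each \emph{task} assigns a cost to every state. An online algorithm is evaluated by its \emph{competitive ratio}, which compares its cost with that of the best schedule in hindsight.

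If an adversary picks the tasks, Mira's prospects are well understood. The optimal deterministic ratio is $2n-1$, and the optimal randomized ratio on the uniform metric is $\Theta(\log n)$~\citep{BLS}. For general metrics, a line of work including~\citep{BBBT,FM} led to a randomized ratio of $O(\log^2 n)$~\citep{BCLL,CL}. A folklore conjecture held that $O(\log n)$ is achievable on every metric. Bubeck, Coester, and Rabani~\citep{BCR} disproved it, along with the randomized $k$-server conjecture, by constructing metrics that force a ratio of $\Omega(\log^2 n)$.

Mira's workloads, however, need not be adversarial. Suppose that the workload of each hour is drawn independently from a distribution specific to that hour, and that she has yesterday's log, which contains one draw from each distribution. Comparing her expected cost with that of a clairvoyant operator places us in the setting of \emph{single-sample prophet inequalities}~\citep{AKW,RWW}. The classical $\Omega(\log n)$ lower bound survives in this setting. Does the second logarithm?

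Very recently, Kumar, Levin, Naor, and Panigrahi~\citep{KLNP} and, independently, Christou~\citep{Christou} answered a question of this kind for the $k$-server problem. They obtained the ratio $O(\log k)$, up to an additive term, for i.i.d.\ requests from a known distribution. For $k=n-1$, this covers the i.i.d.\ task systems in which each task forbids one state. It does not cover general tasks, since splitting a task into single-state pieces destroys independence. Other work on random tasks uses a different benchmark or model. Coester and Tudose~\citep{CT} compute policies that approach the best \emph{online} policy for i.i.d.\ and Markov tasks. Dehghani et al.~\citep{DEHLS} use the online benchmark for $k$-server with independent, non-identical requests. Sch\"afer and Sivadasan~\citep{SS} analyze the work function algorithm when noise is added to adversarial costs. For general tasks and the offline benchmark, the best bound we are aware of is the adversarial $O(\log^2 n)$, even in the known i.i.d.\ case.

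\subsection*{Our Contributions.}

We determine the optimal ratio, up to a constant factor, for independent tasks and for random order.

\paragraph{Independent tasks.}
Our main result makes no assumption on the metric or on the distributions.

\begin{theorem}\label{thm:main}
On every $n$-point metric space, there is a deterministic polynomial-time online algorithm with the following guarantee. If the tasks are drawn independently from distributions $\mathcal D_1,\ldots,\mathcal D_T$ and the algorithm is given one independent sample from each $\mathcal D_t$, then $\E[\ALG]\le O(\log n)\cdot\E[\OPT]$.
\end{theorem}

An algorithm that knows the distributions can draw the samples itself, so the bound also holds for known distributions. The proof further gives the ratio $O((\log n)/p)$ for an adversarial sequence in which each task is shown in advance with probability $p$ (Corollary~\ref{cor:p}). This is a time-stamped version of the model of online algorithms with a sample~\citep{AFGS}.

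\paragraph{Extension to random order.}
When the order of arrival is random, no advance information is needed.

\begin{theorem}\label{thm:ro}
On every $n$-point metric space, there is a randomized polynomial-time online algorithm with $\E[\ALG]\le O(\log n)\cdot\E[\OPT]$ for every multiset of tasks that arrives in uniformly random order. The algorithm does not need to know the number of tasks. The same guarantee holds for i.i.d.\ tasks from an unknown distribution.
\end{theorem}

\paragraph{Tightness.}
The following bound is essentially due to~\citep{BLS}. It shows that the dependence on $n$ in both theorems is optimal. Here $H_n=\sum_{i=1}^n 1/i$.

\begin{theorem}\label{thm:lb}
On the uniform $n$-point metric, no algorithm has competitive ratio below $H_n/2$ in either model. This holds even for known i.i.d.\ tasks, and even if an additive constant is allowed.
\end{theorem}

\paragraph{Insights and techniques.}
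Our algorithm computes a path from the sample and serves each real task by a round trip from that path, as Cogill and Lall~\citep{Cogill} do from fixed centers for $k$-server. The difficulty lies in choosing the path.
\begin{itemize}
\item \emph{An optimal path overfits through its timing.} Take the states $0,1,2$ on a line, starting at $0$. Each of $T$ tasks charges $1/T$ at states $0$ and $2$, and with probability $1/2$ it charges $1$ at state $1$. A final task forbids states $0$ and $1$. The optimum costs at most $3$, and it waits at state $1$ throughout a longest run without a charge. On fresh tasks, this wait costs $\Theta(\log T)$ in expectation.
\item \emph{Timing can be made free.} At each scale $r$, we cut time into phases by a rule that looks only at the past. Whenever the path wanders much farther than $r$ inside a phase, we postpone the move to the end of the phase. All these repairs, over all scales, at most double the cost. An online observer who is told only \emph{where} each phase begins can then track the path.
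\item \emph{Locations cost one logarithm in total.} The information needed to name such a location is the logarithm of a ratio of ball sizes. These logarithms telescope over the scales, as they do in the analysis of tree embeddings~\citep{FRT}. We turn this into a bound on the true cost by an Occam-type argument~\citep{BEHW} at each scale, and combine the scales by chaining~\citep{Talagrand}.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the models and two elementary tools. Section~\ref{sec:hard} recalls the lower bound. Section~\ref{sec:alg} constructs the repaired path and proves Theorem~\ref{thm:main}, and Section~\ref{sec:ro} treats random order. All proofs are self-contained, and we make no attempt to optimize constants.

\section{Preliminaries}\label{sec:prelim}

Let $(X,d)$ be a metric space with $n\ge2$ points, diameter $\Delta$, and smallest nonzero distance $\delta$. We write $B(x,r)=\{y\in X: d(x,y)\le r\}$ and, for $j\in\Z$, $r_j=2^j$. Ties are always broken by a fixed ordering.

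\subsection{Metrical task systems}

A \emph{task} is a function $c:X\to[0,\infty]$ that is finite at some state. Fix a starting state $x_0$. A \emph{path} is a map $P:\{0,\ldots,T\}\to X$ with $P(0)=x_0$. On the sequence $c=(c_1,\ldots,c_T)$, its $t$-th \emph{step} costs $d(P(t-1),P(t))+c_t(P(t))$, and its cost is the sum over all steps. The minimum cost of a path is $\OPT(c)$. An online algorithm chooses $P(t)$ after seeing $c_t$ and before seeing $c_{t+1}$, and $\ALG$ denotes its cost.

\paragraph{The two models.}
In the \emph{single-sample model}, $c_1,\tilde c_1,\ldots,c_T,\tilde c_T$ are mutually independent, and both $c_t$ and $\tilde c_t$ have the unknown law $\mathcal D_t$. The algorithm receives $\tilde c_1,\ldots,\tilde c_T$ in advance and must serve $c_1,\ldots,c_T$. In the \emph{random-order model}, $c$ is a uniformly random ordering of an unknown multiset of tasks. In both models, an algorithm is $\alpha$-competitive if $\E[\ALG]\le\alpha\,\E[\OPT(c)]$ on every instance. We assume that $\E[\OPT(c)]$ is finite, since otherwise there is nothing to prove.

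\paragraph{Envelopes.}
The \emph{envelope} of a task $c$ is
\[\hat c(x)=\min_{y\in X}\{d(x,y)+c(y)\}.\]
It is finite, nonnegative, $1$-Lipschitz, and at most $c$. In particular, $\OPT(\hat c_1,\ldots,\hat c_T)\le\OPT(c_1,\ldots,c_T)$. To \emph{serve $c$ from the anchor $a\in X$} means to move to a state $y$ that attains $\hat c(a)$.

\begin{lemma}[Round trips]\label{lem:trip}
Let $a_0=x_0$. An algorithm that serves each $c_t$ from the anchor $a_t$ pays at most
\[\sum_{t=1}^T d(a_{t-1},a_t)+2\sum_{t=1}^T\hat c_t(a_t).\]
\end{lemma}
\begin{proof}
Let $s_t$ be the state of the algorithm at time $t$, with $s_0=x_0$. Step $t$ costs at most
\[d(s_{t-1},a_{t-1})+d(a_{t-1},a_t)+d(a_t,s_t)+c_t(s_t).\]
The last two terms add up to $\hat c_t(a_t)$. The first term is zero for $t=1$ and at most $\hat c_{t-1}(a_{t-1})$ for $t>1$. Now sum over $t$.
\end{proof}

\subsection{Nets and ball growth}

We use the following greedy nets, which are standard in the theory of majorizing measures.

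\begin{lemma}\label{lem:net}
For each $j\in\Z$, there are a set $N_j\subseteq X$ and a map $\pi_j:X\to N_j$ such that the balls $B(y,r_j)$, $y\in N_j$, are pairwise disjoint, and every $x\in X$ satisfies
\[d(x,\pi_j(x))\le2r_j\qquad\text{and}\qquad|B(\pi_j(x),r_j)|\ge|B(x,r_j)|.\]
\end{lemma}
\begin{proof}
While some point is unassigned, pick an unassigned $y$ that maximizes $|B(y,r_j)|$. Add it to $N_j$, and set $\pi_j(x)=y$ for all unassigned $x\in B(y,2r_j)$. Both inequalities hold by construction. The chosen points are more than $2r_j$ apart, so their balls of radius $r_j$ are disjoint.
\end{proof}

We measure the growth of balls around $x$ at scale $r_j$ by
\[\psi_j(x)=\ln\frac{|B(x,256r_j)|}{|B(x,r_j/2)|}\ge0.\]
The increments $\ln|B(x,r_{i+1})|-\ln|B(x,r_i)|$, $i\in\Z$, add up to $\ln n$, and each occurs in exactly nine of the terms $\psi_j(x)$. Hence
\begin{equation}\label{eq:tele}
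\sum_{j\in\Z}\psi_j(x)=9\ln n\qquad\text{for every }x\in X.
\end{equation}

\section{Hardness Result}\label{sec:hard}

For completeness, we recall the coupon-collector argument of~\citep{BLS}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let all distances be $1$. Let each task, independently, charge $1$ at a uniformly random state and $0$ elsewhere. With probability $1/n$, a task charges the current state of the algorithm, which then pays at least $1$ whether it moves or stays. Samples do not affect this, so $\E[\ALG]\ge T/n$.

Cut the sequence greedily into blocks, ending a block as soon as every state has been charged in it. The block lengths are i.i.d.\ with mean $nH_n$. In each complete block, an offline path can move to the state whose first charge comes last, and so pay at most $2$. In the final, incomplete block it can move to an uncharged state. By the elementary renewal theorem, $\E[\OPT]\le(2+o(1))\,T/(nH_n)$ as $T\to\infty$. This proves the bound for i.i.d.\ tasks. Conditioned on its multiset of tasks, an i.i.d.\ sequence is in uniformly random order, so the bound applies to the random-order model as well.
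\end{proof}

\section{Algorithmic Results}\label{sec:alg}

Throughout Sections~\ref{sec:repair} and~\ref{sec:chain}, $g=(g_1,\ldots,g_T)$ is a sequence of finite, nonnegative, $1$-Lipschitz tasks. We write
\[e_t(P)=d(P(t-1),P(t))+g_t(P(t))\]
for the cost of step $t$ of a path $P$. The Lipschitz property gives
\begin{equation}\label{eq:lip}
g_t(P(t-1))\le e_t(P).
\end{equation}
For $a<b$, let $\opt(y;a,b)$ be the minimum cost of serving $g_{a+1},\ldots,g_b$ when starting from the state $y$ at time $a$. This quantity does not depend on any task after time $b$.

\subsection{Repairing an optimal path.}\label{sec:repair}

Let $U$ be the smallest integer with $34r_U\ge\Delta$, and let $L<U$ be the largest integer with $34r_L<\delta$. For each \emph{level} $j$ from $U$ down to $L$, Algorithm~\ref{alg:plan} builds a path $P_j$ and a sequence of \emph{centers} $Y_j(0),\ldots,Y_j(T)$ that tracks $P_j$ at scale $r_j$. Its output is $P_L$.

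\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{Nonnegative $1$-Lipschitz tasks $g_1,\ldots,g_T$.}
$P_U\gets$ an optimal path for $g$, and $Y_U(t)\gets x_0$ for all $t$.\;
\For{$j=U-1$ down to $L$}{
  $k\gets0$, $\tau_0\gets0$, $y_0\gets x_0$, $Y_j(0)\gets x_0$.\;
  \For{$t=1$ \KwTo $T$}{
    \If{$\opt(y_k;\tau_k,t)\ge3r_j$ \textup{ or } $d(y_k,Y_{j+1}(t))>71r_j$\label{line:test}}{
      \emph{Reset:} $k\gets k+1$, $\tau_k\gets t$, $y_k\gets\pi_j(P_{j+1}(t))$.\;
    }
    $Y_j(t)\gets y_k$.\;
  }
  $\tau_{k+1}\gets T+1$, $P_j\gets P_{j+1}$.\;
  \For{$i=0$ \KwTo $k$}{
    \If{$d(P_{j+1}(t),y_i)>34r_j$ for some $t$ with $\tau_i<t<\tau_{i+1}$}{
      \emph{Repair:} let $Q$ attain $\opt(y_i;\tau_i,\tau_{i+1}-1)$, and set $P_j(t)\gets Q(t)$ for $\tau_i<t<\tau_{i+1}$.\;
    }
  }
}
\textbf{Return} $P_L$.\;
\caption{The repaired path.}\label{alg:plan}
\end{algorithm}

At a given level, \emph{phase $i$} consists of the steps $t$ with $\tau_i<t\le\min\{\tau_{i+1},T\}$. The phases partition the steps, and each phase but the last ends with a reset. A repair leaves the path unchanged at time $0$ and at all reset times, so it alters only the steps of its own phase. Dynamic programming handles one level in $O(n^2T)$ arithmetic operations, and there are $O(\log(2\Delta/\delta))$ levels.

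For the analysis, we put $(P_j,Y_j)=(P_U,Y_U)$ for $j>U$ and $(P_j,Y_j)=(P_L,Y_L)$ for $j<L$. There are no resets or repairs at levels outside $\{L,\ldots,U-1\}$.

\begin{lemma}\label{lem:geom}
The following hold for all $j\in\Z$ and all times $t$.
\begin{enumerate}
\item[(i)] $d(P_j(t),Y_j(t))\le34r_j$.
\item[(ii)] $d(P_L(t),Y_j(t))\le71r_j$.
\item[(iii)] In every phase of level $j$ that ends with a reset, the steps of $P_{j+1}$ cost at least $r_j$ in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) holds for $j\ge U$ by the choice of $U$. Let $L\le j<U$. For each phase $i$, Lemma~\ref{lem:net} gives
\begin{equation}\label{eq:start}
d(P_{j+1}(\tau_i),y_i)\le2r_j,
\end{equation}
where the left side is zero for $i=0$. This proves (i) at time $\tau_i$. Now let $\tau_i<t<\tau_{i+1}$. If phase $i$ is not repaired, then (i) holds by the repair test. If it is repaired, then $Q$ costs less than $3r_j$, because no reset occurs at time $\tau_{i+1}-1$. Hence $Q$ stays within distance $3r_j$ of $y_i$, and (i) holds again. Since $34r_L<\delta$, we obtain $P_L=Y_L$. This gives (i) for $j<L$ and (ii) for $j\le L$.

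Next, we claim that $d(Y_j(t),Y_{j+1}(t))\le71r_j$ for all $j$ and $t$. We may assume that $L\le j<U$ and $t\ge1$. If there is no reset at time $t$, the claim follows from the test in line~\ref{line:test}. If there is one, then \eqref{eq:start} and (i) bound the distance by $2r_j+34r_{j+1}=70r_j$. For $j>L$, summing the claim over the levels $L,\ldots,j-1$ proves (ii).

For (iii), let $C$ be the cost of $P_{j+1}$ in phase $i$, and suppose that the phase ends with a reset. By \eqref{eq:start} and (i),
\[\opt(y_i;\tau_i,\tau_{i+1})\le2r_j+C\qquad\text{and}\qquad d(y_i,Y_{j+1}(\tau_{i+1}))\le2r_j+C+68r_j.\]
Thus either condition in line~\ref{line:test} implies $C\ge r_j$.
\end{proof}

A repair concentrates a long stretch of movement into a single step. The next lemma uses this to pay for all repairs, however many levels there are. Let $R_j$ be the number of repairs at level $j$.

\begin{lemma}\label{lem:pot}
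We have
\[\sum_{t=1}^T e_t(P_L)+\sum_{j\in\Z}r_jR_j\le2\,\OPT(g).\]
Moreover, after a repair at level $j$, the steps of the repaired phase satisfy $\sum_t\min\{e_t(P_j),r_j\}\le6r_j$.
\end{lemma}
\begin{proof}
Define
\[\Phi_j=\sum_{t=1}^T\Big(e_t(P_j)+\min\{e_t(P_j),16r_j\}\Big).\]
Since $\Phi_U\le2\,\OPT(g)$ and $\Phi_L\ge\sum_te_t(P_L)$, the first claim will follow from the inequality $\Phi_j\le\Phi_{j+1}-r_jR_j$ for $L\le j<U$. We compare the two potentials phase by phase at level $j$. An unrepaired phase contributes no more to $\Phi_j$ than to $\Phi_{j+1}$.

Consider a repaired phase $i$, and let $C$ be the cost of $P_{j+1}$ in it. By \eqref{eq:start} and the repair test, $P_{j+1}$ travels more than $32r_j$ in this phase. As $16r_{j+1}=32r_j$, the phase contributes at least
\[C+\min\{C,32r_j\}=C+32r_j\]
to $\Phi_{j+1}$.

After the repair, the steps $t$ with $\tau_i<t<\tau_{i+1}$ cost at most $5r_j$ in total, by \eqref{eq:start} and because $Q$ costs less than $3r_j$. The phase has at most one further step, at time $\tau_{i+1}$. That step starts at $Q(\tau_{i+1}-1)$, which lies within distance $5r_j$ of $P_{j+1}(\tau_i)$, and it ends at $P_{j+1}(\tau_{i+1})$. By the triangle inequality, it costs at most $5r_j+C$. The phase therefore contributes at most
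\[(5r_j+5r_j+C)+(5r_j+16r_j)=C+31r_j\]
to $\Phi_j$, which proves the first claim. The same description of the new steps gives the second claim, with the bound $5r_j+r_j$.
\end{proof}

We now bound two quantities associated with each level $j$. The first counts the tasks that are expensive at the center in force when they arrive:
\[M_j=\big|\{t\in\{1,\ldots,T\}: g_t(Y_j(t-1))>35r_j\}\big|.\]
The second will bound the information needed to specify the centers:
\[\Lambda_j=\sum_{t\,:\,\text{level $j$ resets at time $t$}}\ \ln\frac{|B(P_{j+1}(t),140r_j)|}{|B(P_{j+1}(t),r_j)|}.\]

\begin{lemma}\label{lem:count}
We have
\[\sum_{j\in\Z}r_jM_j\le26\,\OPT(g)\qquad\text{and}\qquad\sum_{j\in\Z}r_j\Lambda_j\le234\ln n\cdot\OPT(g).\]
\end{lemma}
\begin{proof}
We regard steps as objects that persist from one level to the next. Initially we have the $T$ \emph{original} steps of $P_U$. A repair discards all the steps of its phase and \emph{creates} new ones. A step keeps its time, its endpoints, and its cost for as long as it persists.

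Give an original step of cost $e$ the weight $w=e$. Give a step of cost $e$ created at level $i$ the weight $w=\min\{e,r_i\}$. By Lemma~\ref{lem:pot}, the total weight of all steps that ever exist is at most
\begin{equation}\label{eq:weight}
\OPT(g)+6\sum_ir_iR_i\le13\,\OPT(g).
\end{equation}
A step created at level $i$ can belong to $P_j$ only if $j\le i$. Consequently,
\begin{equation}\label{eq:dom}
\min\{e,r_j\}\le w\quad\text{whenever a step of cost $e$ and weight $w$ belongs to $P_j$.}
\end{equation}

Suppose that $t$ is counted in $M_j$. Lemma~\ref{lem:geom}(i) and the Lipschitz property give $g_t(P_j(t-1))>r_j$, so $e_t(P_j)>r_j$ by \eqref{eq:lip}. Charge $r_j$ to step $t$ of $P_j$. By \eqref{eq:dom}, a step of weight $w$ is charged only at levels with $r_j\le w$, and at most once per level. It therefore receives at most $2w$ in total, and \eqref{eq:weight} yields the first bound.

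For the second bound, consider a reset at level $j$ and time $t$. Write $P=P_{j+1}$ and $z=P(t)$. Let $u\le t$ be the largest index with $\sum_{v=u}^te_v(P)\ge r_j/2$. By Lemma~\ref{lem:geom}(iii), this index exists, and the steps $u,\ldots,t$ all belong to the phase that ends at $t$. By the maximality of $u$, each $v\in\{u,\ldots,t\}$ satisfies $d(P(v),z)<r_j/2$, and hence
\[\ln\frac{|B(z,140r_j)|}{|B(z,r_j)|}\le\psi_j(P(v)).\]
We also have $\sum_{v=u}^t\min\{e_v(P),r_j\}\ge r_j/2$. Since different resets of level $j$ use disjoint sets of steps, it follows that
\[r_j\Lambda_j\le2\sum_{v=1}^T\min\{e_v(P_{j+1}),r_j\}\,\psi_j(P_{j+1}(v)).\]
Sum this over $j$ and group the terms by step. By \eqref{eq:dom} and \eqref{eq:tele}, a step of weight $w$ that ends at the state $x$ contributes at most $2w\sum_j\psi_j(x)=18w\ln n$. Together with \eqref{eq:weight}, this proves the second bound.
\end{proof}

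\subsection{The repaired path does not overfit.}\label{sec:chain}

From now on, $g$ is random. We allow an \emph{arbitrary} joint law with $\E[\OPT(g)]<\infty$, which will be useful in Section~\ref{sec:ro}. For each fixed state $x$, define
\[\bar g_t(x)=\E[g_t(x)\mid g_1,\ldots,g_{t-1}],\qquad p_{j,t}(x)=\Pr[g_t(x)>35r_j\mid g_1,\ldots,g_{t-1}].\]
These are random functions on the finite set $X$. Below, we evaluate them at states that may depend on all of $g$.

The centers $Y_j$ are computed with knowledge of the future, so they could avoid expensive tasks by foresight. The next lemma limits this advantage. The point is that the reset test uses only the past and the centers themselves.

\begin{lemma}\label{lem:occam}
For every $j\in\Z$,
\[\E\Big[\sum_{t=1}^Tp_{j,t}(Y_j(t-1))\Big]\le2\,\E\Big[M_j+\sum_{i\ge j}\Lambda_i\Big].\]
\end{lemma}
\begin{proof}
We define a randomized online process $Z$ that tries to guess the centers. Set $Z_i(t)=x_0$ for all $i\ge U$ and all $t$, and set $Z_i(0)=x_0$ for all $i$. At each time $t\ge1$, process the levels $i=U-1,\ldots,L$ in this order. Level $i$ applies the test in line~\ref{line:test}, using its current center $Z_i(t-1)$, the time of its own last reset (initially $0$), and $Z_{i+1}(t)$ in place of $Y_{i+1}(t)$.
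\begin{itemize}
\item If neither condition holds, then $Z_i(t)=Z_i(t-1)$.
\item Otherwise level $i$ resets. It draws $Z_i(t)$ from $N_i\cap B(Z_{i+1}(t),71r_i)$, choosing $y$ with probability proportional to $|B(y,r_i)|$. This set is nonempty because it contains $\pi_i(Z_{i+1}(t))$.
\end{itemize}
For $i<L$, put $Z_i=Z_L$. The draws use auxiliary randomness $\xi$ that is independent of $g$. Thus $Z_j(t)$ is a function of $g_1,\ldots,g_t$ and $\xi$.

We first bound the probability of a correct guess. Fix $g$, and suppose that at all levels $\ge j$, the resets and centers of $Z$ have so far agreed with those of Algorithm~\ref{alg:plan}. Then the next test at such a level $i$, say at time $t$, has the same outcome in both. Suppose that it causes a reset, and let $z=P_{i+1}(t)$. By Lemma~\ref{lem:geom}(i), we have $d(z,Y_{i+1}(t))\le68r_i$. So the correct center $\pi_i(z)$ is among the candidates, and $|B(\pi_i(z),r_i)|\ge|B(z,r_i)|$. The balls of radius $r_i$ around the candidates are disjoint and lie inside $B(Y_{i+1}(t),72r_i)\subseteq B(z,140r_i)$. The draw is therefore correct with probability at least $|B(z,r_i)|/|B(z,140r_i)|$. Multiplying over all resets gives
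\begin{equation}\label{eq:guess}
\Pr[Z_j=Y_j\mid g]\ge\exp\Big(-\sum_{i\ge j}\Lambda_i\Big).
\end{equation}

For a sequence of states $V=(V(0),\ldots,V(T))$, let
\[S(V)=\sum_{t=1}^T\Big(\tfrac12\,p_{j,t}(V(t-1))-\one[g_t(V(t-1))>35r_j]\Big).\]
An indicator $I$ with mean $p$ satisfies $\E[e^{p/2-I}]=e^{p/2}\big(1-(1-1/e)p\big)\le1$. Given $g_1,\ldots,g_{t-1}$ and $\xi$, the first $t-1$ terms of $S(Z_j)$ and the state $Z_j(t-1)$ are determined, and the indicator in term $t$ has mean $p_{j,t}(Z_j(t-1))$. Conditioning successively on $t=T,\ldots,1$ yields $\E[e^{S(Z_j)}]\le1$. By \eqref{eq:guess},
\[1\ge\E\big[e^{S(Z_j)}\big]\ge\E\Big[\Pr[Z_j=Y_j\mid g]\,e^{S(Y_j)}\Big]\ge\E\Big[\exp\Big(S(Y_j)-\sum_{i\ge j}\Lambda_i\Big)\Big].\]
The last exponent is a bounded random variable, so Jensen's inequality gives $\E[S(Y_j)]\le\E[\sum_{i\ge j}\Lambda_i]$. The indicators in $S(Y_j)$ add up to $M_j$, and the lemma follows.
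\end{proof}

Combining the levels gives the inequality on which both of our upper bounds rest. Let
\[\kappa=212\,(26+468\ln n)=O(\log n).\]

\begin{theorem}\label{thm:key}
The path $P=P_L$ returned by Algorithm~\ref{alg:plan} always satisfies $\sum_td(P(t-1),P(t))\le2\,\OPT(g)$. Moreover, for every joint law of $g$,
\[\E\Big[\sum_{t=1}^T\bar g_t(P(t-1))\Big]\le\kappa\,\E[\OPT(g)].\]
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:pot}. For the second, summing a geometric series shows that every real $u\ge0$ satisfies
\[u\le106\sum_{j\in\Z}r_j\,\one[u>106r_j].\]
Therefore, for each fixed state $x$, almost surely
\[\bar g_t(x)\le106\sum_{j\in\Z}r_j\Pr[g_t(x)>106r_j\mid g_1,\ldots,g_{t-1}].\]
If $y$ is a fixed state with $d(x,y)\le71r_j$, then $g_t(x)>106r_j$ implies $g_t(y)>35r_j$. So the $j$-th conditional probability above is almost surely at most $p_{j,t}(y)$. There are only countably many choices of $(x,y,j,t)$, and so these inequalities hold simultaneously. By Lemma~\ref{lem:geom}(ii), we may substitute $x=P(t-1)$ and $y=Y_j(t-1)$. Using Lemma~\ref{lem:occam} and the identity $\sum_{j\le i}r_j=2r_i$, we obtain
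\begin{align*}
\E\Big[\sum_t\bar g_t(P(t-1))\Big]
&\le106\sum_jr_j\,\E\Big[\sum_tp_{j,t}(Y_j(t-1))\Big]\\
&\le212\,\E\Big[\sum_jr_jM_j+2\sum_ir_i\Lambda_i\Big].
\end{align*}
By Lemma~\ref{lem:count}, the right side is at most $\kappa\,\E[\OPT(g)]$.
\end{proof}

\subsection{Independent tasks, one sample each.}

Our online algorithm is Algorithm~\ref{alg:online}.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{Samples $\tilde c_1,\ldots,\tilde c_T$.}
Let $g_t$ be the envelope of $\tilde c_t$, and let $P$ be the output of Algorithm~\ref{alg:plan} on $g$.\;
\For{$t=1$ \KwTo $T$}{
  Read $c_t$ and serve it from the anchor $P(t-1)$.\;
}
\caption{Online algorithm for the single-sample model.}\label{alg:online}
\end{algorithm}

\begin{theorem}[Theorem~\ref{thm:main}, restated]
Algorithm~\ref{alg:online} is $(2+2\kappa)$-competitive in the single-sample model.
\end{theorem}
\begin{proof}
The samples are independent, so $\bar g_t$ is the deterministic function $x\mapsto\E[\hat c_t(x)]$. The path $P$ depends only on the samples and is therefore independent of $c_t$. Hence $\E[\hat c_t(P(t-1))]=\E[\bar g_t(P(t-1))]$. Lemma~\ref{lem:trip} and Theorem~\ref{thm:key} now give
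\[\E[\ALG]\le(2+2\kappa)\,\E[\OPT(g)].\]
Finally, $\OPT(g)\le\OPT(\tilde c)$, and $\tilde c$ has the same law as $c$.
\end{proof}

\begin{corollary}\label{cor:p}
Let $c_1,\ldots,c_T$ be an arbitrary fixed sequence of known length. Suppose that each pair $(t,c_t)$ is shown in advance, independently, with probability $p>0$. Then there is an online algorithm with $\E[\ALG]\le(2+2\kappa/p)\,\OPT(c)$.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:online} with $\tilde c_t=c_t$ if $c_t$ is shown, and with $\tilde c_t=0$ otherwise. Then $\bar g_t=p\,\hat c_t$ and $\OPT(g)\le\OPT(c)$. Apply Lemma~\ref{lem:trip} and Theorem~\ref{thm:key}.
\end{proof}

\section{Metrical Task Systems in Random Order}\label{sec:ro}

Let $f_1,\ldots,f_T$ be the envelopes of the tasks in their order of arrival. Here Algorithm~\ref{alg:plan} is used only in the analysis, to show that each half of the sequence can be served well from one fixed anchor. The online algorithm then finds such anchors by multiplicative weights.

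Let $m=\lceil T/2\rceil$, and let $I_1=\{1,\ldots,m\}$ and $I_2=\{m+1,\ldots,T\}$ be the two halves. For a set $I$ of times, define
\[G(I)=\min_{x\in X}\Big\{d(x_0,x)+\frac1{\ln n}\sum_{t\in I}f_t(x)\Big\}.\]

\begin{lemma}\label{lem:static}
In the random-order model, both $\E[G(I_1)]$ and $\E[G(I_2)]$ are at most $(2+2\kappa/\ln n)\,\E[\OPT(f)]$.
\end{lemma}
\begin{proof}
Let $I=\{T-m+1,\ldots,T\}$, and apply Theorem~\ref{thm:key} to $g=f$. Given the first $t-1$ envelopes, the next one is uniform over those that remain. So, for every $t\le T-m+1$ and every state $x$,
\[\bar g_t(x)=\frac1{T-t+1}\sum_{u=t}^Tf_u(x)\ge\frac1T\sum_{u\in I}f_u(x).\]
There are more than $T/2$ such times $t$. Hence one of the corresponding states $x=P(t-1)$ satisfies
\[\sum_{u\in I}f_u(x)\le2\sum_{v=1}^T\bar g_v(P(v-1)).\]
This state lies on $P$, so $d(x_0,x)\le2\,\OPT(f)$. Taking expectations proves the stated bound for $\E[G(I)]$. Now $G(I_2)\le G(I)$ because $I_2\subseteq I$, and $G(I_1)$ has the same law as $G(I)$ because $|I_1|=|I|$.
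\end{proof}

Algorithm~\ref{alg:ro} runs in \emph{stages} of doubling radius $\rho$. To \emph{start a stage}, it gives weight $w(x)=1$ to every $x\in B(x_0,\rho)$ and draws its anchor $a$ uniformly from this ball. Within a stage, it uses the shrinking dartboard rule of Geulen, V\"ocking, and Winzen~\citep{GVW}. See also Blum and Burch~\citep{BB} for the use of experts algorithms in task systems. We write $W$ for the total weight in the current ball.

\begin{algorithm}[t]
\DontPrintSemicolon
Start a stage with $\rho=\delta/2$.\;
\ForEach{arriving task $c_t$, with envelope $f_t$}{
  \While{$f_t(x_0)>\rho$ \textup{ or } $W<1/n$}{
    Double $\rho$ and start a new stage.\;
  }
  Serve $c_t$ from the anchor $a$.\;
  For each $x\in B(x_0,\rho)$, set $\ell_t(x)\gets f_t(x)/(4\rho)$ and $w(x)\gets w(x)(1-\ell_t(x))$.\;
  With probability $\ell_t(a)$, redraw $a$ from $B(x_0,\rho)$ in proportion to the new weights.\;
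}
\caption{Online algorithm for the random-order model.}\label{alg:ro}
\end{algorithm}

\begin{lemma}\label{lem:experts}
On every fixed task sequence, the expected cost of Algorithm~\ref{alg:ro} is at most $8(7+20\ln n)\,\rho^*$, where
\[\rho^*=\OPT(f)+G(I_1)+G(I_2).\]
\end{lemma}
\begin{proof}
The weights and the stage boundaries do not depend on the random choices. A task served in a stage of radius $\rho$ has $f_t(x_0)\le\rho$, so $\ell_t(x)\in[0,1/2]$ on the whole ball. Since $1-\ell\ge e^{-2\ell}$ on $[0,1/2]$, after the stage has served a set $I$ of times we have
\begin{equation}\label{eq:w}
w(x)\ge\exp\Big(-\frac1{2\rho}\sum_{t\in I}f_t(x)\Big)\qquad\text{for every }x\in B(x_0,\rho).
\end{equation}

Suppose first that $\OPT(f)<\delta/2$. Then the optimal path never moves, so $\sum_tf_t(x_0)=\OPT(f)<\delta/2$. In the first stage the ball is $\{x_0\}$, and \eqref{eq:w} gives $W\ge e^{-1/2}\ge1/n$. This stage never ends, and the algorithm pays at most $2\,\OPT(f)$ by Lemma~\ref{lem:trip}. We may therefore assume that $\rho^*\ge\delta/2$.

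We next bound the cost of one stage. We claim that the anchor always has the law $w/W$. This holds at the start of the stage. Let primes denote values after serving $c_t$, and put $q_t=\sum_xw(x)\ell_t(x)/W=1-W'/W$. Then
\[\Pr[a'=x]=\frac{w'(x)}W+q_t\,\frac{w'(x)}{W'}=\frac{w'(x)}{W'},\]
which proves the claim. Thus $\E[f_t(a)]=4\rho q_t$. With probability $q_t$ the anchor is redrawn, and it then moves by at most $2\rho$. In the bound of Lemma~\ref{lem:trip}, task $t$ therefore accounts for at most $10\rho q_t$ in expectation.

The total weight starts at no more than $n$, and it is at least $1/n$ just before the last task of the stage is served. Since $W'\le e^{-q_t}W$ and $q_t\le1/2$, the values $q_t$ of the stage add up to at most $2\ln n+1/2$. Starting the stage moves the anchor by at most $2\rho$. The expected cost of the stage is thus at most $(7+20\ln n)\rho$.

It remains to bound the radii. Consider a stage with $\rho\ge\rho^*$. If $P^*$ is an optimal path for $f$, then for every $t$,
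\[f_t(x_0)\le d(x_0,P^*(t))+f_t(P^*(t))\le\OPT(f)\le\rho.\]
So the stage can end only because $W<1/n$. For $i\in\{1,2\}$, the state $x$ attaining $G(I_i)$ lies in $B(x_0,\rho)$ and satisfies $\sum_{t\in I_i}f_t(x)\le\rho\ln n$. If all tasks served in the stage belong to $I_i$, then \eqref{eq:w} gives $W\ge n^{-1/2}$ throughout the stage. Hence a stage with $\rho\ge\rho^*$ can end only after serving tasks from both halves, and at most one stage does so. The first radius that is at least $\rho^*$ is at most $2\rho^*$. Consequently, no radius exceeds $4\rho^*$, and the radii add up to at most $8\rho^*$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:ro}, restated]
Algorithm~\ref{alg:ro} is $O(\log n)$-competitive in the random-order model, and also for i.i.d.\ tasks from an unknown distribution.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:static} and~\ref{lem:experts} give
\[\E[\ALG]\le8\,(7+20\ln n)\Big(5+\frac{4\kappa}{\ln n}\Big)\E[\OPT(f)].\]
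The ratio $\kappa/\ln n$ is bounded by an absolute constant for $n\ge2$, and $\OPT(f)\le\OPT(c)$. This proves the first statement. The second follows by conditioning on the multiset of tasks.
\end{proof}

\section{Concluding Remarks}

We have shown that the optimal competitive ratio of $n$-state metrical task systems is $\Theta(\log n)$ for independent tasks and for tasks in random order, compared with $\Theta(\log^2 n)$ for adversarial tasks. In particular, every family of instances that forces the second logarithm must use dependence between different tasks.

Our bounds are tight as functions of $n$, but we do not determine the ratio of each individual metric space. Our constants are also large, and the optimal leading constant remains open. Finally, Corollary~\ref{cor:p} improves on the adversarial bound only when $p$ is much larger than $1/\log n$. It would be interesting to know whether a sparser preview of an adversarial sequence still helps.

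\paragraph{Correction.} In Section~\ref{sec:ro}, the third author of~\citep{GVW} should read Winkler, as in the bibliography.

\end{document}
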